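\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\DeclareMathOperator\dist{dist}
\newcommand{\dbar}{\overline{\partial}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[The Bergman shift on regions with corners]
{A short proof of the asymptotics for the Bergman shift matrix on regions with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a Jordan region whose boundary is piecewise analytic and has no cusps. Saff and Stylianopoulos proved, with rates, that the diagonals of the Hessenberg matrix of the Bergman shift on $G$ converge to the Laurent coefficients of the exterior conformal map. We give a self-contained proof that uses only Green's formula, Schwarz reflection and elementary properties of harmonic functions. It needs no quasiconformal mapping theory and no prior asymptotics for Bergman or Faber polynomials. On every diagonal it yields the improved rate $O(1/n)$ of Beckermann and Stylianopoulos.
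\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Gamma$ be a Jordan curve in $\mathbb{C}$, with interior $G$ and exterior $\Omega\ni\infty$. We work in the space $L^2(G)$ of all functions, analytic or not, that are square integrable with respect to area, and we write
$$
\langle f,h\rangle:=\int_G f\,\overline{h}\,dA,\qquad \|f\|:=\langle f,f\rangle^{1/2}.
$$
Orthonormalizing $1,z,z^2,\ldots$ produces the \textit{Bergman polynomials} $p_n(z)=\lambda_nz^n+\cdots$, $\lambda_n>0$. Multiplication by $z$, the \textit{Bergman shift}, acts on them through an upper Hessenberg matrix:
\begin{equation}\label{eq:shift}
zp_n(z)=\sum_{j=0}^{n+1}b_{j,n}p_j(z),\qquad b_{j,n}:=\langle zp_n,p_j\rangle .
\end{equation}
By the Cauchy--Schwarz inequality, $|b_{j,n}|\le\max_\Gamma|z|$.

Let
\begin{equation}\label{eq:Psi}
\Psi(w)=bw+b_0+\frac{b_1}{w}+\frac{b_2}{w^2}+\cdots,\qquad b>0,
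\end{equation}
map $\{|w|>1\}$ conformally onto $\Omega$. Its inverse $\Phi$ extends continuously to $\Gamma$ and maps $\Gamma$ homeomorphically onto the unit circle. We put
$$
b_{-1}:=b\qquad\text{and}\qquad \kappa_n:=\sqrt{(n+1)/\pi}.
$$
An \textit{analytic arc} is the image of $[0,1]$ under a map that is conformal in a neighborhood of $[0,1]$. The curve $\Gamma$ is \textit{piecewise analytic without cusps} if it is made of finitely many such arcs, joined at exterior angles $\omega\pi$ with $0<\omega<2$. Every junction is called a corner, even if $\omega=1$.

For such curves, Saff and Stylianopoulos \cite[Thm~2.1]{SS} showed that
\begin{equation}\label{eq:SS}
\sqrt{\frac{n-k+1}{n+1}}\,b_{n-k,n}-b_k=
\begin{cases}
O(1/n), & k=-1,\\
O(1/\sqrt n), & k\ge0,
\end{cases}
\end{equation}
for fixed $k$ and $n\to\infty$. Beckermann and Stylianopoulos \cite[Thm~1.2]{BS} found a second proof, through the Grunsky matrix, and obtained $O(1/n)$ for every $k$. Both proofs compare $p_n$ with the derivative of the Faber polynomial $F_{n+1}$, the polynomial part of $\Phi^{n+1}$ at infinity, and both depend on two substantial inputs. The first is quasiconformal mapping theory. It enters \cite{SS} through inequalities of \cite{St} based on Ahlfors' reflection, and it enters \cite{BS} through the theorem that the Grunsky matrix of a quasicircle has norm less than one. The second is the estimate
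\begin{equation}\label{eq:eps}
\varepsilon_n:=\frac{1}{\pi(n+1)}\int_\Omega\bigl|(F_{n+1}-\Phi^{n+1})'\bigr|^2dA=O\left(\frac1n\right)
\end{equation}
of \cite[Thm~2.4]{St}, which comes from a detailed analysis of Cauchy integrals near the corners. (See \cite{JV} for asymptotics of the Grunsky coefficients of such curves.)

The aim of this note is to prove the theorem without either input. All that we need about Faber polynomials is the following classical consequence of the area theorem.

\begin{lemma}\label{lem:area}
For every $n\ge0$ we have $\lambda_nb^{n+1}\ge\kappa_n$.
\end{lemma}

\begin{proof}
Put $m=n+1$ and write $F_m(\Psi(w))=w^m+\sum_{j\ge1}a_jw^{-j}$. Green's formula inside the curve $|\Phi|=R>1$ gives
$$
\|F_m'\|^2\le\pi\Bigl(mR^{2m}-\sum_{j\ge1}j|a_j|^2R^{-2j}\Bigr)\le\pi mR^{2m}.
$$
Since $F_m'(z)=mb^{-m}z^n+\cdots$, letting $R\to1$ we get $m/(\lambda_nb^m)=\langle F_m',p_n\rangle\le\sqrt{\pi m}$.
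\end{proof}

\section{Main results}\label{sec:main}

The following theorem contains both cases of (\ref{eq:SS}).

\begin{theorem}\label{th:main}
Let $\Gamma$ be piecewise analytic without cusps, and fix $k\ge-1$. Then
\begin{equation}\label{eq:main}
\sqrt{\frac{n-k+1}{n+1}}\,b_{n-k,n}=b_k+O\left(\frac1n\right),\qquad n\to\infty,
\end{equation}
with a constant that depends only on $\Gamma$ and $k$.
\end{theorem}

The idea is to compare $p_n$ with a function that is neither a polynomial nor analytic. We extend $\Phi$ from $\Gamma$ to a function $\varphi$ on $\overline G$, by reflection along the arcs and by linear interpolation in a sector at each corner. By Green's formula, $\kappa_n\varphi^n\partial\varphi$ is \textit{exactly} orthogonal to all polynomials of degree less than $n$. Its distance from $p_n$ turns out to be at most $\kappa_n\|\varphi^n\dbar\varphi\|$. No operator has to be inverted, and the last norm is estimated by an elementary integral in one variable.

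Other choices of the extension give, in a few lines, the companion results \cite[Thms~2.2 and~2.3]{SS}, again with the rates of \cite{BS}.

\begin{theorem}\label{th:smooth}
Relation \textup{(\ref{eq:main})} holds with the error term
\begin{itemize}
\item[(i)] $O(n^{-2(p+\alpha)})$, if $\Gamma$ is of class $C^{p+1,\alpha}$, with $p\ge0$ an integer and $0<\alpha<1$;
\item[(ii)] $O(\varrho^{2n})$, if $\Psi$ extends conformally to $\{|w|>\varrho\}$, with $0<\varrho<1$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:credit}\normalfont
The statements above are known, and the proof borrows several ideas. The reduction (\ref{eq:compare}) is a form of the Faber recurrence used in \cite{SS}. The numbers $s_{j,n}$ below are the entries of the matrix $R^{-1}$ of \cite[\S2]{BS}, and Lemma~\ref{lem:key} takes the place of the bound proved there in terms of $\sqrt{\varepsilon_j\varepsilon_n}$ and the Grunsky norm. The contour integrals in (\ref{eq:dual}) also occur in \cite[\S3]{MW}, where they are estimated by means of \cite{St}. Continuing $\Phi$ across the arcs by reflection is standard; see \cite{Ga,St}. Cut-off versions of $\Phi^n\Phi'$ serve as approximate orthogonal polynomials for analytic boundaries in \cite{HW}. Extensions with a controlled $\dbar$-derivative are the subject of \cite{Dy}, and interpolation in the angle across a sector is familiar from the $\dbar$ steepest descent method \cite{DM}. What is added here is the use of such an extension, through the identities (\ref{eq:diag}) and (\ref{eq:offdiag}), to avoid both (\ref{eq:eps}) and quasiconformality.
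\end{remark}

\section{Proofs}\label{sec:proofs}

The letters $c$ and $C$ stand for positive constants that depend only on $\Gamma$ and may change from line to line. As usual, $\partial=\partial/\partial z$ and $\dbar=\partial/\partial\overline z$.

\subsection{Proof of Theorem~\ref{th:main}}
Define numbers $s_{j,n}$ by the Laurent expansion
\begin{equation}\label{eq:s}
p_n(\Psi(w))\Psi'(w)=\sum_{j\ge0}\kappa_js_{j,n}w^j+O(1/w),\qquad w\to\infty.
\end{equation}
Comparing degrees and leading coefficients, and using Lemma~\ref{lem:area}, we see that
\begin{equation}\label{eq:triangular}
s_{j,n}=0\quad(j>n),\qquad s_{n,n}=\lambda_nb^{n+1}/\kappa_n\ge1 .
\end{equation}
Substitute $z=\Psi(w)$ in (\ref{eq:shift}), multiply by $\Psi'(w)$ and equate the coefficients of $w^m$, where $m:=n-k\ge1$. The result is
\begin{equation}\label{eq:compare}
\kappa_m\sum_{j=m}^{n+1}b_{j,n}\,s_{m,j}=\sum_{l=-1}^{k}b_l\,\kappa_{m+l}\,s_{m+l,n}.
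\end{equation}
If $(s_{j,n})$ were the identity matrix, this would be (\ref{eq:main}) with no error. The first of the three lemmas below bounds $s_{j,n}-\delta_{j,n}$ in terms of arbitrary extensions of the powers of $\Phi$ into $G$. The other two construct good extensions.

Call a continuous function $U$ on $\overline G$ \textit{admissible} if it is locally Lipschitz on $\overline G$ minus the corners and, for some $\epsilon>0$, satisfies $|\nabla U|=O(r^{\epsilon-1})$ at distance $r$ from a corner. For admissible $U$ and $V$, Green's formula for the form $\overline V\,dU$ reads
\begin{equation}\label{eq:Green}
\langle\partial U,\partial V\rangle-\langle\dbar U,\dbar V\rangle=\frac1{2i}\int_\Gamma\overline V\,dU .
\end{equation}
(Remove disks of radius $r$ about the corners and let $r\to0$. All the integrals converge absolutely, and the circular arcs contribute $O(r^\epsilon)$.)

\begin{lemma}\label{lem:key}
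Let $U_0,U_1,\ldots$ be admissible, with $U_n=\Phi^{n+1}$ on $\Gamma$, and put $v_n:=\dbar U_n/(\pi\kappa_n)$. Then
\begin{equation}\label{eq:key}
|s_{j,n}-\delta_{j,n}|\le2\|v_j\|\,\|v_n\|,\qquad 0\le j\le n.
\end{equation}
\end{lemma}

\begin{proof}
Put $u_n:=\partial U_n/(\pi\kappa_n)$. On $\Gamma$ we have $\overline{U_j}=\Phi^{-j-1}$. So (\ref{eq:Green}), with $U$ a primitive of $p_n$ and $V=U_j$, gives for all $j,n\ge0$
\begin{equation}\label{eq:dual}
\langle p_n,u_j\rangle=\frac1{2\pi i\,\kappa_j}\int_\Gamma\frac{p_n(z)}{\Phi^{j+1}(z)}\,dz=s_{j,n}.
\end{equation}
For the last equality, move the contour into $\Omega$ and use (\ref{eq:s}). With $U=U_n$ and $V=U_j$, the same formula gives
\begin{equation}\label{eq:gram}
\langle u_n,u_j\rangle-\langle v_n,v_j\rangle
=\frac{n+1}{2i\pi^2\kappa_n\kappa_j}\int_{|w|=1}w^{n-j-1}\,dw=\delta_{j,n}.
\end{equation}
Now expand the inner products of the differences $u_n-p_n$, using (\ref{eq:triangular}), (\ref{eq:dual}) and (\ref{eq:gram}):
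\begin{align}
\|u_n-p_n\|^2&=\|v_n\|^2-2(s_{n,n}-1),\label{eq:diag}\\
\langle u_n-p_n,u_j-p_j\rangle&=\langle v_n,v_j\rangle-s_{j,n},\qquad j<n.\label{eq:offdiag}
\end{align}
Since $s_{n,n}\ge1$, the first identity yields both $|s_{n,n}-1|\le\frac12\|v_n\|^2$ and $\|u_n-p_n\|\le\|v_n\|$. The second identity and the Cauchy--Schwarz inequality then give (\ref{eq:key}) for $j<n$.
\end{proof}

Each arc of $\Gamma$ has an anticonformal reflection $z\mapsto z^*$, defined in a neighborhood of the closed arc. Near an interior point of the arc it interchanges $G$ and $\Omega$, and Schwarz's formula
\begin{equation}\label{eq:reflect}
\Phi(z):=1/\overline{\Phi(z^*)}
\end{equation}
continues $\Phi$ analytically into $G$, with $|\Phi|<1$ there.

At a corner with exterior angle $\omega\pi$ we choose the coordinate $z=re^{i\theta}$, by a rigid motion, so that the corner is at $0$ and the ray $\theta=0$ bisects the exterior angle. We set
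$$
a:=1/\omega,\qquad\tau:=\omega\pi/2,\qquad\eta:=\tfrac14\min\{\tau,\pi-\tau\},\qquad\sigma:=\tau+\eta .
$$
Thus $a\tau=\pi/2$, and the two arcs at the corner have the form $\theta=\pm\tau+O(r)$. The absence of cusps means that $\eta>0$.

\begin{lemma}\label{lem:corner}
For small $r>0$, formula \textup{(\ref{eq:reflect})} continues $\Phi$ analytically to the sector $|\theta|<\sigma+\eta$, and
\begin{equation}\label{eq:corner}
|\Phi'(re^{i\theta})|\le Cr^{a-1}\quad(|\theta|\le\sigma),\qquad
|\Phi(re^{\pm i\sigma})|\le\exp(-cr^a).
\end{equation}
\end{lemma}

\begin{proof}
We compare $g:=\log|\Phi|$ with the harmonic functions
$$
h_\pm(z):=\operatorname{Re}\bigl[z^a(1\mp\sqrt z)\bigr]=r^a\bigl(\cos a\theta+O(\sqrt r)\bigr),\qquad|\theta|<\pi .
$$
The expression in square brackets has argument $a\theta\mp\sqrt r\sin(\theta/2)+O(r)$. For small $r$ the first two terms form an odd increasing function of $\theta$, whose absolute value on the two arcs is $\pi/2\mp\sqrt r\sin(\tau/2)+O(r)$. Hence, in some punctured disk $0<r\le r_1$, we have $h_+>0$ on $\overline\Omega$ and $h_-<0$ on $\Gamma$. Since $g>0$ in $\Omega$ and $g=0$ on $\Gamma$, there are constants such that
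$$
c\,h_-\le g\le C\,h_+
$$
on the compact arc $\overline\Omega\cap\{r=r_1\}$. These inequalities also hold on $\Gamma\cap\{r\le r_1\}$, and so in $\Omega\cap\{r<r_1\}$ by the maximum principle. Therefore, for small $r$,
\begin{equation}\label{eq:g}
0<g\le Cr^a\quad\text{in }\Omega,\qquad g\ge cr^a\quad\text{for }|\theta|\le\tau-\eta/2 .
\end{equation}

The reflection in the arc $\theta=\pm\tau+O(r)$ is $z^*=e^{\pm2i\tau}\overline z+O(r^2)$, so $|z^*|=r+O(r^2)$ and $\arg z^*=\pm2\tau-\theta+O(r)$. It interchanges the two sides of that arc. For small $r$ it therefore carries the points of $G$ with $0<\pm\theta<\tau+2\eta$ into $\Omega$. This gives the continuation, with $g(z)=-g(z^*)$.

For $\theta=\pm\sigma$ we have $\arg z^*=\pm(\tau-\eta)+O(r)$, so the second estimate in (\ref{eq:corner}) follows from (\ref{eq:g}). Also by (\ref{eq:g}), the harmonic function $g$ is $O(r^a)$ in the whole sector. For $|\theta|\le\sigma$, the interior gradient estimate in the disk of radius $r\sin\eta$ about $z$ then gives $|\Phi'|=|\Phi|\,|\nabla g|\le Cr^{a-1}$.
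\end{proof}

\begin{lemma}\label{lem:extension}
There is an admissible function $\varphi$ with $\varphi=\Phi$ on $\Gamma$ and
\begin{equation}\label{eq:extension}
\int_G|\varphi|^{2n}\,|\dbar\varphi|^2\,dA\le\frac C{n^2},\qquad n\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Fix a small $r_0>0$. At each corner consider the sector
$$
S:=\{re^{i\theta}:0<r<r_0,\ \sigma\le\theta\le2\pi-\sigma\}\subset G .
$$
Lemma~\ref{lem:corner} supplies the values $A_\pm(r):=\Phi(re^{\pm i\sigma})$ on its two edges. We interpolate between them:
$$
\varphi_0(re^{i\theta}):=(1-t)A_+(r)+tA_-(r),\qquad t:=\frac{\theta-\sigma}{2\pi-2\sigma}\in[0,1].
$$
Both $A_\pm(r)$ tend to $\Phi(0)$ as $r\to0$, and $|A_\pm'(r)|\le Cr^{a-1}$, so $|A_+-A_-|\le Cr^a$. Together with (\ref{eq:corner}), this shows that
\begin{equation}\label{eq:sector}
|\nabla\varphi_0|\le Cr^{a-1}\quad\text{and}\quad|\varphi_0|\le\exp(-cr^a)\qquad\text{in }S.
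\end{equation}

Let $N:=\{z\in\overline G:\dist(z,\Gamma)<\delta\}$, with $\delta$ much smaller than $r_0$. Outside the sectors, $N$ consists of one thin strip along each arc. On that strip let $\varphi_0$ be the continuation (\ref{eq:reflect}) of $\Phi$ across the arc, which exists by Lemma~\ref{lem:corner} near the corners and by compactness elsewhere. The definitions agree on the edges of the sectors. So $\varphi_0$ is continuous on $N$, equals $\Phi$ on $\Gamma$, and has modulus less than $1$ in $N\cap G$.

Take a smooth function $\chi$, $0\le\chi\le1$, that equals $1$ near $\Gamma$ and vanishes where $\dist(z,\Gamma)\ge\delta/2$. Put $\varphi:=\chi\varphi_0$ on $N$, and $\varphi:=0$ on the rest of $G$. Then $\varphi$ still satisfies (\ref{eq:sector}), and it is admissible by (\ref{eq:corner}) and (\ref{eq:sector}).

Outside the sectors $\varphi_0$ is analytic, so there $\dbar\varphi=\varphi_0\,\dbar\chi$. This is bounded and vanishes off a compact subset of $G$, on which $|\varphi|\le q<1$. That part of the integral in (\ref{eq:extension}) is therefore $O(q^{2n})$. By (\ref{eq:sector}), each sector contributes at most
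$$
C\int_0^\infty e^{-2cnr^a}r^{2a-1}\,dr=\frac Ca\int_0^\infty e^{-2cnx}\,x\,dx=\frac{C}{4ac^2n^2},
$$
which proves (\ref{eq:extension}).
\end{proof}

We can now finish the proof of Theorem~\ref{th:main}. Take $U_n=\varphi^{n+1}$ in Lemma~\ref{lem:key}. Then $v_n=\kappa_n\varphi^n\dbar\varphi$, so $\|v_n\|^2=O(1/n)$ by Lemma~\ref{lem:extension}. Each sum in (\ref{eq:compare}) has $k+2$ terms, and every $s_{i,j}$ that occurs has $n-k-1\le i\le j\le n+1$. By (\ref{eq:key}), it equals $\delta_{i,j}+O(1/n)$. Since the $b_{j,n}$ are bounded, division of (\ref{eq:compare}) by $\kappa_n$ leaves
$$
\frac{\kappa_{n-k}}{\kappa_n}\,b_{n-k,n}=b_k+O\left(\frac1n\right),
$$
and this is (\ref{eq:main}).
\qed

\subsection{Proof of Theorem~\ref{th:smooth}}
Identity (\ref{eq:compare}) and Lemma~\ref{lem:key} apply unchanged to a smooth curve, for which admissible just means Lipschitz. By the preceding paragraph, it is enough to choose $U_n$ so that $\|v_n\|^2$ has the stated order.

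(i) By the Kellogg--Warschawski theorem \cite[Thms~3.5 and~3.6]{Po}, $\Phi$ is of class $C^{p+1,\alpha}$ up to $\Gamma$, and $\Phi'\ne0$ on $\Gamma$. Extend it across $\Gamma$ to a function $\varphi_0$ of the same class \cite[Lem.~6.37]{GT}, and write $d=\dist(z,\Gamma)$. The function $\dbar\varphi_0\in C^{p,\alpha}$ vanishes in $\Omega$, so it is $O(d^{p+\alpha})$. The inner normal derivative of $|\varphi_0|$ on $\Gamma$ is $-|\Phi'|$, so $|\varphi_0|\le e^{-cd}$ in $G$ near $\Gamma$. Take $U_n=(\chi\varphi_0)^{n+1}$, with a cut-off $\chi$ as before. Since the set $\{d<t\}$ has area $O(t)$,
$$
\|v_n\|^2\le Cn\int_Gd^{2(p+\alpha)}e^{-2cnd}\,dA
\le Cn^{1-2(p+\alpha)}\int_Ge^{-cnd}\,dA=O(n^{-2(p+\alpha)}).
$$

(ii) Put $t_n:=(1-\varrho)/(n+3)$. Let $\chi_n$ rise linearly from $0$ to $1$ on $[\varrho+t_n,\varrho+2t_n]$ and be constant on either side of this interval. Take $U_n=\chi_n(|\Phi|)\Phi^{n+1}$ where the continuation of $\Phi$ is defined, and $U_n=0$ on the rest of $G$. The change of variable $w=\Phi(z)$ gives
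$$
\|\dbar U_n\|^2\le Ct_n^{-1}(\varrho+2t_n)^{2n}=O(n\varrho^{2n}),
$$
so that $\|v_n\|^2=O(\varrho^{2n})$.
\qed

\end{document}
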